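# A short proof that the time constant of continuum percolation is Lipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubin and Gorski proved that the time constant of supercritical continuum percolation is a Lipschitz function of the intensity, and of its logarithm, away from the critical point. We give a short proof of both statements. The event that deleting a ball increases the distance between two points is increasing in the configuration inside that ball. By Harris's inequality, a two-arm estimate survives conditioning on any such event. This replaces the renormalisation and lattice-animal arguments of the earlier proof by a first-moment computation.

## 1. Introduction

Fix $d\ge2$. We regard a locally finite set $\omega\subset\mathbb R^d$ as a graph in which points at Euclidean distance at most $1$ are adjacent, and write $\operatorname{dist}_\omega$ for its graph distance.

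Let $X=X_\lambda$ be a Poisson process of intensity $\lambda$. Above the critical intensity $\lambda_c$, it almost surely has a unique infinite component $\mathcal C_\infty$. Let $\mathring a$ be the point of $\mathcal C_\infty$ nearest to $a\in\mathbb R^d$. Yao, Chen and Guo [YCG] proved that there is a *time constant* $\mu_\lambda\in[1,\infty)$ such that

$$
\frac{\operatorname{dist}_{X_\lambda}(\mathring 0,\mathring x)}{|x|}\longrightarrow\mu_\lambda\qquad\text{as }|x|\to\infty. \tag{1}
$$

We need only convergence in probability in (1).

**Theorem** (Dubin and Gorski [DG]). *For every $\lambda_0>\lambda_c$ there is $C=C(d,\lambda_0)<\infty$ such that, for all $\lambda_0\le\lambda\le\lambda'<\infty$,*

$$
0\le\mu_\lambda-\mu_{\lambda'}\le C\log\frac{\lambda'}{\lambda}\le\frac C{\lambda_0}(\lambda'-\lambda).
$$

### Previous work

For Bernoulli percolation on $\mathbb Z^d$, Garet, Marchand, Procaccia and Théret [GMPT] proved that the time constant is continuous. Dembin [D] obtained a Lipschitz bound up to a logarithmic factor, and Cerf and Dembin [CD] removed the logarithm by multiscale renormalisation. Can, Nakajima and Nguyen [CNN] found a simpler argument using Russo's formula, one renormalisation step and greedy lattice animals. Dubin and Gorski adapted that argument to the continuum. Theirs is the only earlier proof of the Theorem that I know of.

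### What is new

The contribution here is the proof. As in [CNN, DG], Russo's formula reduces the problem to bounding the average length of a detour around a point of a geodesic. The difficulty is that the geodesic depends on the configuration, so it might favour places where detours are long. Lattice animals handle this by controlling all paths at once. We make two changes.

1. **Monotonicity replaces lattice animals.** Lemma 2 bounds the probability of a long detour conditionally on *any* event that is increasing in the surrounding ball. The event that the ball is needed to realise the distance is of this kind. We therefore need no coarse-grained percolation, domination by product measures, Antal–Pisztora bypass construction or lattice-animal bound. Uniformity in $\lambda\ge\lambda_0$ is automatic, whereas [DG] must strengthen published estimates to obtain it.

2. **Plain truncation replaces the modified distance.** We differentiate the mean of $\min\{\operatorname{dist}(0,x),N\}$. This variable approximates the distance in (1) only on an event of probability bounded below, but by monotonicity that is enough. We need no $L^1$ approximation, no tail estimate for graph distances and no tail estimate for finite clusters.

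Gluing clusters in successive layers is the classical way to prove local uniqueness; see [P, Chapter 10]. Our point is that it tolerates the conditioning above. Harris's inequality has been applied to events involving geodesics before, for other purposes, for instance by Dembin, Elboim and Peled [DEP].

## 2. Notation and quoted facts

Fix $\lambda_0>\lambda_c$. Constants $c,C>0$ depend only on $d$ and $\lambda_0$ and may change from line to line. We write $B(a,r)$ and $B^\circ(a,r)$ for the closed and open Euclidean balls, and $B_r=B(0,r)$.

An event is *increasing in* $W\subset\mathbb R^d$ if it is preserved by adding points of $W$ to the configuration. It may depend in any way on the points outside $W$. When $W$ is the whole space, we simply call it increasing.

Besides (1), we quote three standard facts.

* **Harris's inequality** [LP, Theorem 20.4]. Increasing events $E,F$ of a Poisson process satisfy $\mathbb P(E\cap F)\ge\mathbb P(E)\mathbb P(F)$.
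* **No large holes** [YCG, Lemma 3.3]. At intensity $\lambda_0$, for large $s$, we have $\mathbb P(\mathcal C_\infty\cap B_s=\emptyset)\le e^{-cs}$.
* **Uniqueness in a cube** [P, Proposition 10.13, with $\phi_s=s/4$]. At intensity $\lambda_0$, for large $s$, the probability that $X\cap[-s/2,s/2]^d$ has two components of $\ell^\infty$-diameter at least $s/4$ is at most $e^{-cs}$.

The last two, which [DG] also use, concern only connectivity at the single intensity $\lambda_0$. We use them through the following consequence: if $|a-b|\le1$ and $t>0$, then

$$
\mathbb P_{\lambda_0}\big(\text{no path in }X\cap B^\circ(a,t)\text{ joins }\mathring a\text{ to }\mathring b\big)\le Ce^{-ct}. \tag{2}
$$

To see this, assume that $t$ is large and consider the cube of side $s=t/\sqrt d$ centred at $a$. It lies in $B^\circ(a,t)$. Outside an event of probability $e^{-cs}$ we have $|\mathring a-a|\le s/8$, and hence $|\mathring b-a|\le s/8+2$. Both $\mathring a$ and $\mathring b$ are connected to infinity, so their components in the cube have $\ell^\infty$-diameter at least $3s/8-3\ge s/4$. Uniqueness in the cube gives (2).

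## 3. A two-arm bound that survives conditioning

We first show that two points near a sphere can be joined through a thin shell outside it, with probability bounded below.

**Lemma 1.** *There are $\delta>0$ and $r_0$, depending only on $d$ and $\lambda_0$, with the following property. Let $\lambda\ge\lambda_0$, $r\ge r_0$ and $2\le\rho\le r$, and put $S=B_{\rho+\sqrt r}\setminus B_\rho$. Then any two given points $u,v\in B_\rho\setminus B_{\rho-2/3}$ are connected in $\{u,v\}\cup(X\cap S)$ with probability at least $\delta$.*

*Proof.* The event is increasing, so we may take $\lambda=\lambda_0$. Let $h=\lfloor\sqrt r/2\rfloor$, and let $L<h$ be a positive integer to be fixed below. Choose points $a_0,\dots,a_m$, with consecutive distances at most $1$, as follows.

* Start at $(\rho+L)u/|u|$ and move radially outwards in unit steps to the sphere of radius $\rho+h$.
* Follow a great circle to $(\rho+h)v/|v|$, in at most $Cr$ steps.
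* Move radially inwards in unit steps to $(\rho+L)v/|v|$.

Put $a_{m+1}=a_m$. Each ball $U_i=B^\circ(a_i,|a_i|-\rho)$ lies in $S$. By (2), the probability that for some $i\le m$ no path in $X\cap U_i$ joins $\mathring a_i$ to $\mathring a_{i+1}$ is at most

$$
C\sum_{j\ge L}e^{-cj}+Cre^{-ch}.
$$

Fix $L$, and then $r_0$, so that this is at most $1/2$. Then the increasing event $E$ that $X\cap S$ contains a path from $U_0$ to $U_m$ has probability at least $1/2$.

Call an open ball $U$ of radius $L$ *filled* if every point of its closure is within distance $1/3$ of a point of $X\cap U$. This is an increasing event, of some probability $\kappa=\kappa(d,\lambda_0,L)>0$. If $U$ is filled, then $X\cap U$ is connected: subdivide the segment between two of its points into steps of length at most $1/3$, and move each subdivision point to a nearest point of $X\cap U$.

The closure of $U_0$ contains $\rho u/|u|$, which is within $2/3$ of $u$. So if $U_0$ is filled, then $u$ has a neighbour in $X\cap U_0$. The same holds for $v$ and $U_m$. Hence $u$ and $v$ are connected whenever $E$ occurs and both balls are filled. By Harris's inequality this has probability at least $\delta=\kappa^2/2$. ∎

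Tile $\mathbb R^d$ by the *cells*

$$
Q_z=z+d^{-1/2}[-\tfrac12,\tfrac12)^d,\qquad z\in\Lambda:=d^{-1/2}\mathbb Z^d .
$$

Any two points in one cell are adjacent. Consequently, in any configuration, a shortest path has at most two vertices in each cell, and at most $M=M(d)$ components meet $B(z,2)$.

For real $s\ge2$, an *$s$-arm at $z$* is a component of $(X\setminus Q_z)\cap B(z,s)$ that meets $B(z,2)$ and is not contained in $B(z,s-1)$. Define

$$
R_z=\inf\{\text{integers } r\ge2:\ \text{there is at most one $r$-arm at }z\}\in\{2,3,\dots,\infty\}.
$$

**Lemma 2.** *Let $\lambda\ge\lambda_0$, $z\in\Lambda$ and $r\ge0$. For every event $A$ that is increasing in $B(z,r)$,*

$$
\mathbb P(A\cap\{R_z\ge r\})\le Ce^{-c\sqrt r}\,\mathbb P(A).
$$

*Proof.* We may assume that $z=0$ and that $r$ is large. Let $\nu_s\le M$ be the number of $s$-arms. If $2\le s\le t$, then every $t$-arm contains an $s$-arm, as one sees by following a path from $B_2$ to its first vertex outside $B_{s-1}$. So $\nu_s$ is nonincreasing in $s$, and so is

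$$
g(s)=\mathbb E\big[(\nu_s-1)^+\mathbf 1_A\big].
$$

Fix $s\ge2$ with $t:=s+1+\sqrt r\le r$. We show that $g$ drops by a constant factor between $s$ and $t$. For $\rho\in\{s,\,s+\frac13,\,s+\frac23\}$, consider the events

* $F_\rho$: two distinct $\rho$-arms each contain a point outside $B_{\rho-2/3}$;
* $J_\rho$: two distinct $\rho$-arms lie in the same component of $(X\setminus Q_0)\cap B_t$.

*Step 1: if $\nu_{s+1}\ge2$, then one of the three events $F_\rho$ occurs.* In each of two distinct $(s+1)$-arms, choose a path from $B_2$ to the complement of $B_s$. Say that a path *skips* $\rho$ if its first vertex $y$ outside $B_{\rho-2/3}$ is also outside $B_\rho$.

In that case $\rho<|y|\le\rho+\frac13$, since steps have length at most $1$. For $\rho'=\rho+\frac13$ or $\rho+\frac23$, the first vertex outside $B_{\rho'-2/3}$ is then again $y$, and it lies in $B_{\rho'}$. Thus each path skips at most one of the three radii, and some $\rho$ is skipped by neither. The initial segments of the two paths show that $F_\rho$ occurs.

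*Step 2: $\mathbb P(A\cap J_\rho)\ge\delta\,\mathbb P(A\cap F_\rho)$.* Let $S=B_{\rho+\sqrt r}\setminus B_\rho$, so that $S\subset B_t\subset B_r$. Condition on $X\setminus S$. This determines the $\rho$-arms and whether $F_\rho$ occurs. Both $A$ and $J_\rho$ are now increasing events of the Poisson process $X\cap S$. On $F_\rho$, Lemma 1 shows that $J_\rho$ has conditional probability at least $\delta$. Harris's inequality gives

$$
\mathbb P(A\cap J_\rho\mid X\setminus S)\ge\delta\,\mathbf 1_{F_\rho}\,\mathbb P(A\mid X\setminus S),
$$

and we take expectations.

*Step 3: iteration.* On $J_\rho$ we have $\nu_s\ge\nu_\rho\ge2$ and $\nu_t\le\nu_\rho-1$. Hence $(\nu_s-1)^+-(\nu_t-1)^+\ge1$ on $J_\rho$, and Steps 1 and 2 give

$$
g(s)-g(t)\ \ge\ \max_\rho\mathbb P(A\cap J_\rho)\ \ge\ \frac\delta3\,\mathbb P(A\cap\{\nu_{s+1}\ge2\})\ \ge\ \frac{\delta}{3M}\,g(t).
$$

Apply this $k=\lfloor(r-3)/(1+\sqrt r)\rfloor$ times, starting from $g(2)\le M\,\mathbb P(A)$. Since $R_0\ge r$ implies $\nu_{r-1}\ge2$, we obtain

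$$
\mathbb P(A\cap\{R_0\ge r\})\le g(r-1)\le M\Big(1+\frac\delta{3M}\Big)^{-k}\mathbb P(A).\qquad∎
$$

## 4. The derivative of the truncated distance

For $x\in\mathbb R^d$ and an integer $N\ge1$, define

$$
T(\omega)=\min\big\{\operatorname{dist}_{\omega\cup\{0,x\}}(0,x),\,N\big\}.
$$

This function is bounded, is nonincreasing in $\omega$, and depends only on $\omega\cap B_N$.

**Proposition 3.** *For all $x$, $N$ and $\lambda\ge\lambda_0$,*

$$
-\lambda\frac{d}{d\lambda}\mathbb E\,T(X_\lambda)\le CN .
$$

*Proof.* For a Borel set $W$, let

$$
\Delta(W)=T(X\setminus W)-T(X)\in[0,N]
$$

be the cost of deleting $W$. It is nondecreasing in $W$. Russo's formula reads

$$
-\lambda\frac{d}{d\lambda}\mathbb E\,T(X)=\mathbb E\sum_{q\in X}\Delta(\{q\}). \tag{3}
$$

Indeed, let $p_k(\lambda)$ be the probability that $B_N$ contains exactly $k$ points. Let $T_k$ be the conditional mean of $T$ given this event, which does not depend on $\lambda$. Since $\lambda p_k'=kp_k-(k+1)p_{k+1}$, both sides of (3) equal $\sum_{k\ge1}kp_k(T_{k-1}-T_k)$.

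For $z\in\Lambda$ and $r\ge2$, let

$$
A_{z,r}=\{\Delta(B(z,r))>0\}.
$$

**This event is increasing in $B(z,r)$**, because adding points there leaves $T(X\setminus B(z,r))$ unchanged and cannot increase $T(X)$.

We now prove three deterministic bounds, (4)–(6). They are trivial if $T(X)=N$, since then $\Delta\equiv0$. Otherwise, fix a shortest path $\gamma$ from $0$ to $x$ in $X\cup\{0,x\}$. It has at most $N$ vertices, with at most two in each cell. Also $\Delta(W)=0$ unless $W$ contains a vertex of $\gamma$. Therefore

$$
\sum_{q\in X}\Delta(\{q\})\le2\sum_{z\in\Lambda}\Delta(Q_z) \tag{4}
$$

and

$$
\sum_{z\in\Lambda}\mathbf 1_{A_{z,r}}\le Cr^dN. \tag{5}
$$

The third bound is that, with $\ell_z=\min\{|z|,|z-x|\}$,

$$
\Delta(Q_z)\le C\sum_{r=2}^\infty r^d\,\mathbf 1_{A_{z,r}\cap\{R_z=r\}}+N\,\mathbf 1_{\{R_z\ge\ell_z\}}. \tag{6}
$$

To prove it, we may assume that $\Delta(Q_z)>0$ and $r:=R_z<\ell_z$. Then $A_{z,r}$ occurs, $\gamma$ visits $Q_z$, and $0,x\notin B(z,r)$. Let $u$ be the vertex of $\gamma$ just before its first visit to $Q_z$, and $v$ the vertex just after its last visit. Both lie in $B(z,2)$.

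Following $\gamma$ backwards from $u$ and forwards from $v$, until it first leaves $B(z,r-1)$, shows that each lies in an $r$-arm at $z$. There is at most one such arm, so $u$ and $v$ are connected in $(X\setminus Q_z)\cap B(z,r)$. A shortest path between them in this graph has at most two vertices per cell, hence at most $Cr^d$ vertices. Substituting it into $\gamma$ gives $\Delta(Q_z)\le Cr^d$, which proves (6).

Take expectations in (6) and sum over $z$. Apply Lemma 2, with $A=A_{z,r}$ in the first term and with $A$ the sure event in the second, and then use (5):

$$
\begin{aligned}
\sum_{z\in\Lambda}\mathbb E\,\Delta(Q_z)
&\le C\sum_{r\ge2}r^de^{-c\sqrt r}\sum_{z\in\Lambda}\mathbb P(A_{z,r})+CN\sum_{z\in\Lambda}e^{-c\sqrt{\ell_z}}\\
&\le CN\sum_{r\ge2}r^{2d}e^{-c\sqrt r}+CN\sum_{z\in\Lambda}\Big(e^{-c\sqrt{|z|}}+e^{-c\sqrt{|z-x|}}\Big)\\
&\le CN .
\end{aligned}
$$

Together with (3) and (4), this proves the proposition. ∎

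## 5. Proof of the Theorem

Couple the processes so that $X_\lambda\subset X_{\lambda'}$ whenever $\lambda\le\lambda'$. Let $x=ne_1$ with $n\ge3$, and put

$$
\tau_n(\lambda)=\operatorname{dist}_{X_\lambda\cup\{0,x\}}(0,x).
$$

Let $H_n$ be the event that the infinite component of $X_{\lambda_0}$ meets both $B(0,1)$ and $B(x,1)$. By Harris's inequality,

$$
\mathbb P(H_n)\ge\theta^2,\qquad\text{where }\theta=\mathbb P_{\lambda_0}(\mathcal C_\infty\cap B_1\neq\emptyset)>0 .
$$

We claim that for each fixed $\lambda\ge\lambda_0$,

$$
\tau_n(\lambda)/n\longrightarrow\mu_\lambda\quad\text{in probability under }\mathbb P(\,\cdot\mid H_n). \tag{7}
$$

In proving this, $\mathcal C_\infty$ and $\mathring a$ refer to $X_\lambda$, and $D_n=\operatorname{dist}_{X_\lambda}(\mathring0,\mathring x)$. On $H_n$, the points $\mathring 0$ and $\mathring x$ are adjacent to $0$ and $x$ respectively, so $\tau_n(\lambda)\le D_n+2$.

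Conversely, the interior of a shortest path from $0$ to $x$ is a path in $X_\lambda$ from $B(0,1)$ to $B(x,1)$. The union of the finite components meeting $B(0,1)$ is almost surely bounded. So, outside an event whose probability tends to $0$, that path lies in $\mathcal C_\infty$. In that case

$$
D_n\le\tau_n(\lambda)+Z_0+Z_x,\qquad
Z_a:=\max\big\{\operatorname{dist}_{X_\lambda}(\mathring a,w):w\in\mathcal C_\infty\cap B(a,1)\big\},
$$

with $\max\emptyset=0$. Each $Z_a$ is almost surely finite and its law does not depend on $a$, so $(Z_0+Z_x)/n\to0$ in probability. Now (7) follows from (1) and $\mathbb P(H_n)\ge\theta^2$.

Let $\lambda_0\le\lambda\le\lambda'$. Since $\tau_n$ is nonincreasing in the intensity, (7) gives $\mu_{\lambda'}\le\mu_\lambda\le\mu_{\lambda_0}$. Take $N=\lceil\mu_{\lambda_0}n\rceil$ in the definition of $T$. Then (7) also holds with $T(X_\lambda)=\min\{\tau_n(\lambda),N\}$ in place of $\tau_n(\lambda)$. As $T/n$ is bounded,

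$$
\frac1n\,\mathbb E\big[T(X_\lambda)-T(X_{\lambda'})\,\big|\,H_n\big]\longrightarrow\mu_\lambda-\mu_{\lambda'} .
$$

On the other hand, $T(X_\lambda)-T(X_{\lambda'})\ge0$ whether or not $H_n$ occurs. Integrating Proposition 3 therefore gives

$$
\theta^2\,\mathbb E\big[T(X_\lambda)-T(X_{\lambda'})\,\big|\,H_n\big]\le\mathbb E\big[T(X_\lambda)-T(X_{\lambda'})\big]\le CN\log\frac{\lambda'}\lambda .
$$

Divide by $n$ and let $n\to\infty$ to obtain

$$
0\le\mu_\lambda-\mu_{\lambda'}\le\frac{C\mu_{\lambda_0}}{\theta^2}\log\frac{\lambda'}{\lambda}.
$$

The constant depends only on $d$ and $\lambda_0$, and $\log(\lambda'/\lambda)\le(\lambda'-\lambda)/\lambda_0$. This proves the Theorem. ∎

## References

[CD] R. Cerf and B. Dembin, *The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$*, arXiv:2101.11858.

[CNN] V. H. Can, S. Nakajima and V. Q. Nguyen, *Lipschitz-continuity of time constant in generalized first-passage percolation*, arXiv:2312.03550.

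[D] B. Dembin, *Regularity of the time constant for a supercritical Bernoulli percolation*, arXiv:1803.03141.

[DEP] B. Dembin, D. Elboim and R. Peled, *Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation*, arXiv:2204.02332.

[DG] K. Dubin and C. Gorski, *Lipschitz continuity of the time constant for continuum percolation*, arXiv:2605.31568.

[GMPT] O. Garet, R. Marchand, E. B. Procaccia and M. Théret, *Continuity of the time and isoperimetric constants in supercritical percolation*, arXiv:1512.00742.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[P] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[YCG] C.-L. Yao, G. Chen and T.-D. Guo, *Large deviations for the graph distance in supercritical continuum percolation*, J. Appl. Probab. **48** (2011), 154–172.
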